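\documentclass[12pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\threesphere{{{\mathbf S}^3}}

\begin{document}

\title[Prime amphicheiral knots with free period $2$]{A short construction of prime amphicheiral knots with free period $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57M60}

\begin{abstract}
Paoluzzi and Sakuma proved that each of the three symmetry types of amphicheiral knots contains infinitely many prime knots with free period $2$. We give a short proof, in which all the knots are satellites with one and the same unknotted pattern. The hyperbolicity arguments of the original proof are replaced by the computation of a linking number.
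\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Knots in this paper are smooth and oriented, and $K=K'$ means that an orientation-preserving diffeomorphism of $\threesphere$ carries $K$ onto $K'$ as an oriented curve. We write $-K$ for the reverse of $K$ and $K^*$ for its image under a reflection. A knot $K$ is \emph{invertible} if $K=-K$ and, for $\epsilon\in\{+,-\}$, it is \emph{$\epsilon$-amphicheiral} if $K^*=\epsilon K$. Any two of these three properties imply the third. We say that $K$ has \emph{free period $n$} if it is invariant under a smooth, free, orientation-preserving action of $\Z/n\Z$ on $\threesphere$.

Sakuma \cite{S1,S2} showed that $2$ is the only possible free period of a prime amphicheiral knot, and that even this period is excluded when the knot is hyperbolic. He asked whether it occurs at all. Paoluzzi and Sakuma answered the question with the following result \cite[Theorem 1.1]{PS}, of which we give a new proof.

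\begin{Theorem}
\label{thm1}
{\rm (1)} Let $\epsilon\in\{+,-\}$. Infinitely many prime knots with free period $2$ are $\epsilon$-amphicheiral without being $(-\epsilon)$-amphicheiral, and so are non-invertible.

{\rm (2)} Infinitely many prime knots with free period $2$ are both $+$- and $-$-amphicheiral, and so are invertible.
\end{Theorem}

The knots of \cite{PS} are obtained by gluing knot exteriors to the exteriors of three symmetric links. Their primality comes from the hyperbolicity of these links, whose proof occupies three sections. Unwanted symmetries are excluded by a structure theorem, which relies on the Smith conjecture and on the linearisation of finite group actions on $\threesphere$.

We avoid both steps by working with a single pattern which is \emph{unknotted} and has \emph{winding number one}. An unknotted pattern gives prime satellites as soon as it is not the core of the solid torus, and for ours this follows from one linking number. Winding number one orients the companions, so that non-invertibility passes from the companion to the satellite.

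To state the result on the pattern, call $B$ a \emph{homological companion} of $K$ if $K$ lies inside a tubular neighbourhood of a copy of $B$ and is homologous to $B$ there. Call a non-trivial knot \emph{simple} if all incompressible tori and annuli in its exterior are boundary-parallel.

\begin{Theorem}
\label{thm2}
There is a pattern $P$ of winding number one whose untwisted satellites $P(C)$ have the following properties.
\begin{enumerate}
\item If $C$ is $\epsilon$-amphicheiral, then so is $P(C)$.
\item For every knot $J$, the knot $P(J\#J)$ has free period $2$.
\item If $C$ is non-trivial, then $P(C)$ is prime.
\item If $A_1,\dots,A_k$ are simple, then the simple homological companions of $P(A_1\#\cdots\#A_k)$ are exactly $A_1,\dots,A_k$.
\end{enumerate}
\end{Theorem}

Several ingredients are due to others. The extension of symmetries across glued-in knot exteriors is the method of \cite[Section 2]{PS}, where sums $J\#J$ are also used, following \cite{S1}. Our link is a description in coordinates modelled on the link $L_3$ of \cite{PS}, and the idea of finding a Hopf link in a covering space comes from \cite[Lemma 8.1]{PS}. The primality argument is the classical one of Schubert \cite{Sch} and Livingston \cite{Li}, and (4) is an elementary instance of the uniqueness of torus decompositions (compare \cite{Bu}). What is new is that these suffice, with one link for all three symmetry types.

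No result of \cite{PS} is used. Apart from textbook three-dimensional topology, we quote only Schubert's genus inequality and classical properties of the pretzel knot of type $(3,5,7)$. The further theorems of \cite{PS}, which describe \emph{all} prime amphicheiral knots with free period $2$, are not reproved here.

\bigskip

In Section~\ref{section:knot} we build the pattern from a link with three properties and establish its symmetries. Section~\ref{section:link} exhibits such a link. Section~\ref{section:structure} completes the proof of Theorem~\ref{thm2}, and Theorem~\ref{thm1} is deduced in Section~\ref{section:proof}.

\section{Constructing the knots}
\label{section:knot}

We denote by $N(\cdot)$ and $E(\cdot)$ a tubular neighbourhood and the exterior of a link, and by $m_J$ and $\ell_J$ the oriented meridian and preferred longitude of a knot $J$. The trivial knot is $U$. The figure-eight knot is $F$; it is $\epsilon$-amphicheiral for both signs $\epsilon$.

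To \emph{splice} a knot $J$ along an unknotted oriented circle $O$ is to replace $N(O)$ by $E(J)$, with the identifications $m_J=\ell_O$ and $\ell_J=m_O$. The result is again $\threesphere$, in which the solid torus $E(O)$ has become an untwisted tubular neighbourhood of $J$. In particular, linking numbers of curves in $E(O)$ do not change. If $O$ is a component of a trivial link, the other components still bound disjoint discs afterwards. We may therefore splice along all components of a trivial link, in any order. Splicing $U$ has no effect.

Regard $\threesphere$ as the unit sphere of $\C^2$, and consider the commuting involutions
\[
\gamma_+(z_1,z_2)=(\bar z_1,z_2),\quad
\gamma_-(z_1,z_2)=(z_1,\bar z_2),\quad
f(z_1,z_2)=(-z_1,-z_2).
\]
Orient the Hopf link formed by $K_0=\{z_1=0\}$ and $O_0=\{z_2=0\}$ so that its linking number is $1$. The reflection $\gamma_\epsilon$ multiplies the orientation of $K_0$ by $\epsilon$ and that of $O_0$ by $-\epsilon$. The free involution $f$ preserves the orientations of $\threesphere$, $K_0$ and $O_0$.

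\begin{definition}
\label{d:seed}
A four-component link $L=K_0\cup O_0\cup O_1\cup O_2$ is a \emph{seed} if:
\begin{itemize}
\item[(a)] $\gamma_+$ and $\gamma_-$ leave $O_1$ and $O_2$ each invariant, and $f$ exchanges them;
\item[(b)] the links $K_0\cup O_1\cup O_2$ and $O_0\cup O_1\cup O_2$ are trivial;
\item[(c)] $O_1$ bounds no disc disjoint from the other three components.
\end{itemize}
\end{definition}

Fix a seed $L$. Orient $O_1$ and $O_2$ so that $f$ matches their orientations, and take for $N(L)$ a thin metric neighbourhood, which is invariant under $\gamma_\pm$ and $f$.

Splice $F$ along $O_1$ and along $O_2$. By (b), each of $K_0$ and $O_0$ bounds a disc missing $O_1\cup O_2$, so each remains unknotted. Let $V$ be the exterior of $O_0$ in the new sphere, and let $P\subset V$ be the image of $K_0$. Then $V$ is a solid torus, and $P$ is a pattern of winding number one in it. Splicing a knot $C$ along $O_0$ turns $P$ into the satellite $P(C)$. Since $K_0$ has remained unknotted,
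\begin{equation}
\label{eq:unknotted}
P(U)=U.
\end{equation}

When $C$ is a connected sum, its summands can be spliced in one at a time.

\begin{Lemma}
\label{lem:sum}
Let $O^1,\dots,O^k$ be distinct circles of the form $\{z_2=\mathrm{constant}\}$ in the interior of $N(O_0)$, oriented parallel to $O_0$. Then $P(J_1\#\cdots\#J_k)$ is obtained from $K_0$ by splicing $F$ along $O_1$ and $O_2$, and $J_j$ along $O^j$ for $1\le j\le k$.
\end{Lemma}

\begin{proof}
The $O^j$ are untwisted parallel copies of $O_0$, so together with $O_1$ and $O_2$ they form a trivial link. The solid torus $N(O_0)$ is the exterior of a trivial knot with meridian $\ell_{O_0}$ and longitude $m_{O_0}$, and the $O^j$ are meridians of this knot. Splicing $J_j$ along a meridian of a knot adds $J_j$ to it as a summand. Hence the $k$ splices replace $N(O_0)$ by $E(J_1\#\cdots\#J_k)$. The meridian and longitude are still $\ell_{O_0}$ and $m_{O_0}$, because linking numbers are preserved.
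\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm (1)} and {\rm (2)}]
(1) Suppose that $\gamma_\epsilon$ multiplies the orientation of $O_i$ by $-\eta$, and let $J$ be the knot spliced along $O_i$. On the gluing torus, $\gamma_\epsilon$ acts in homology by
\[
(m_J,\ell_J)\mapsto(-\eta\, m_J,\ \eta\,\ell_J).
\]
If $J$ is $\eta$-amphicheiral, some diffeomorphism of $E(J)$ acts in the same way. Diffeomorphisms of a torus that agree in homology are isotopic, so $\gamma_\epsilon$ then extends across $E(J)$. This applies to $i=1,2$, where $J=F$, and to $i=0$, where $J=C$ and $\eta=\epsilon$. The extension reverses the orientation of the sphere and carries $P(C)$ to $\epsilon P(C)$.

(2) Apply Lemma~\ref{lem:sum} with $O^1=\{z_2=\delta\}$ and $O^2=\{z_2=-\delta\}$, for a small $\delta>0$. The involution $f$ exchanges $O^1$ with $O^2$ and $O_1$ with $O_2$, respecting oriented meridians and longitudes. So we may take the gluing maps along $O^2$ and $O_2$ to be those along $O^1$ and $O_1$ composed with $f$. Then $f$ extends to an involution that exchanges the two copies of $E(J)$ and the two copies of $E(F)$. This involution is free and orientation-preserving, and leaves $P(J\#J)$ invariant.
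\end{proof}

\section{An explicit seed}
\label{section:link}

Define $p\colon\R^2\times[-2,2]\to\threesphere$ by
\[
p(x,y,t)=\tfrac12\left(\sqrt{2+t}\;e^{\pi i x/4},\ \sqrt{2-t}\;e^{\pi i y/4}\right).
\]
It collapses the levels $t=-2$ and $t=2$ onto $K_0$ and $O_0$ respectively. On $\R^2\times(-2,2)$ it is the universal covering of $\threesphere\setminus(K_0\cup O_0)$, with $x$ and $y$ read modulo $8$. In these coordinates $\gamma_+$ changes the sign of $x$, $\gamma_-$ changes the sign of $y$, and $f$ is the translation by $(4,4,0)$.

Let $Q$ be the closed polygon whose eight edges are
\[
\{\pm3\}\times[-3,3]\times\{1\},\qquad
[-3,3]\times\{\pm3\}\times\{-1\},\qquad
\{\pm3\}\times\{\pm3\}\times[-1,1],
\]
all signs being independent. Thus $Q$ lies over the boundary of the square $[-3,3]^2$, with the sides parallel to the $y$-axis raised and the other two lowered (Figure~\ref{fig:squares}). Put
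\[
Q'=Q+(4,4,0),\qquad O_1=p(Q),\qquad O_2=p(Q')=f(O_1).
\]
Corners are understood to be rounded symmetrically.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.4,thick]
\draw (0.6,3)--(-3,3)--(-3,-3)--(3,-3)--(3,3)--(1.4,3);
\draw (2.6,1)--(1,1)--(1,7)--(7,7)--(7,1)--(3.4,1);
\node at (-1.8,-1.8) {$Q$};
\node at (5.8,5.8) {$Q'$};
\end{tikzpicture}
\end{center}
\caption{The polygons $Q$ and $Q'$, projected to the $xy$-plane.}
\label{fig:squares}
\end{figure}

\begin{Proposition}
\label{p:seed}
The union $K_0\cup O_0\cup O_1\cup O_2$ is a seed.
\end{Proposition}

\begin{proof}
(a) The polygon $Q$ is invariant under both changes of sign, and $f$ commutes with $\gamma_\pm$.

(b) The solid torus $\{t\ge1\}\subset\threesphere$ contains the two meridian discs $x=3$ and $x=-3$. Join them by the band
\[
p\Big(\big(\{\pm3\}\times[3,5]\times[-1,1]\big)\cup\big([-3,3]\times[3,5]\times\{-1\}\big)\Big).
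\]
This gives a disc $D$ disjoint from $K_0$. As $5\equiv-3 \pmod 8$, its boundary is $O_1$. In the region $t\ge1$ we have $x\equiv\pm3$ on $D$ and $x\equiv\pm1$ on $f(D)$. In the region $t<1$ we have, modulo $8$, $y\in[3,5]$ on $D$ and $y\in[-1,1]$ on $f(D)$. So $O_1$ and $O_2$ bound disjoint discs in the complement of the trivial knot $K_0$, and $K_0\cup O_1\cup O_2$ is a trivial link.

The map $(z_1,z_2)\mapsto(z_2,z_1)$ reads $(x,y,t)\mapsto(y,x,-t)$. It preserves $O_1$ and $O_2$ and exchanges $K_0$ with $O_0$. Hence $O_0\cup O_1\cup O_2$ is trivial too.

(c) The projections of $Q$ and $Q'$ cross only at $(3,1)$, where $Q$ is above $Q'$, and at $(1,3)$, where it is below. So $Q$ and $Q'$ have linking number $\pm1$ in $\R^2\times(-2,2)$. A disc bounded by $O_1$ and missing $K_0\cup O_0\cup O_2$ would lift to a disc bounded by $Q$ and missing $Q'$, which is impossible.
\end{proof}

\section{Structure of the knots $P(C)$}
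\label{section:structure}

We use the following standard fact: if a knot $K$ lies in a knotted solid torus $W$ with non-zero winding number, then $\partial W$ is incompressible in $\threesphere\setminus K$, and in particular $K$ is non-trivial. Recall also that knot complements are irreducible.

\begin{Lemma}
\label{lem:wrapping}
No meridian disc of $V$ meets $P$ transversely in a single point.
\end{Lemma}

\begin{proof}
If there were such a disc, $P$ would be a core of $V$ with a local knot tied in it. That local knot is $P(U)$, which is trivial by \eqref{eq:unknotted}. So $P$ would be a core, and $\pi_1(V\setminus P)$ would be abelian.

On the other hand, the exterior of $P$ in $V$ is the union of $E(L)$ and two copies of $E(F)$, glued along the tori $\partial N(O_1)$ and $\partial N(O_2)$. These tori are incompressible in the copies of $E(F)$. They are also incompressible in $E(L)$: the boundary of a compressing disc for $\partial N(O_i)$ would be null-homologous in $E(O_i)$, hence a longitude, and this contradicts (c) or its image under $f$. By the loop theorem and van Kampen's theorem, the non-abelian group $\pi_1(E(F))$ embeds in $\pi_1(V\setminus P)$.
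\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm (3)}]
Put $K=P(C)$ and $T=\partial V$. Since $C$ is non-trivial, $T$ is incompressible in $\threesphere\setminus K$ and $K$ is non-trivial. Suppose that a sphere $S$, meeting $K$ in two points, splits it into two non-trivial summands. Choose $S$ transverse to $T$, with as few circles of intersection as possible.

No circle of $S\cap T$ bounds a disc in $S\setminus K$. Indeed, an innermost such circle would also bound a disc in $T$, and could be removed by irreducibility. So if $S\cap T$ is not empty, one of its circles bounds a disc in $S$ that meets $K$ once and whose interior misses $T$. This disc lies in $V$. Its boundary links $K$ once and is therefore essential in $T$. It is thus a meridian disc of $V$, contrary to Lemma~\ref{lem:wrapping}.

Hence $S$ lies in $V$ and bounds a ball there. The knotted arc of $P$ in this ball gives a non-trivial summand of $P(U)$, contrary to \eqref{eq:unknotted}.
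\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm (4)}]
Put $K=P(A_1\#\cdots\#A_k)$. By Lemma~\ref{lem:sum}, $K$ is obtained from the trivial knot $P(U)$ by splicing the $A_j$ along the components $O^j$ of a trivial link. Each $O^j$ has linking number $1$ with $P(U)$. Let $X_1,\dots,X_k$ be the disjoint knot exteriors so inserted. Performing the $j$-th splice last, we see that $A_j$ is a homological companion of $K$, with exterior $X_j$.

Conversely, let $B$ be a simple homological companion of $K$, with exterior $X\subset\threesphere\setminus K$. The tori $\partial X$ and $\partial X_j$ are incompressible in $\threesphere\setminus K$. After an isotopy of $X$ in $\threesphere\setminus K$, they meet transversely in circles that are essential on both tori. Each component of $\partial X\cap X_j$ is then an incompressible annulus or torus in $X_j$. It is boundary-parallel because $A_j$ is simple, so these components can be pushed out of $X_j$, outermost first. We may thus assume that every $X_j$ either lies in the interior of $X$ or is disjoint from $X$.

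Suppose that some $X_j$ lies in $X$. Since $B$ is simple, $\partial X_j$ is parallel to $\partial X$. The solid tori complementary to $X_j$ and to $X$ are therefore isotopic by an isotopy fixing $K$. Both cores are oriented so as to be homologous to $K$, and so $B=A_j$.

Suppose instead that $X$ misses every $X_j$, and undo the $k$ splices. Now $X$ lies in the complement of $P(U)$, and the curve $m_B\subset\partial X$ still has linking number $1$ with $P(U)$. By Alexander's theorem, $\partial X$ bounds a solid torus $W$. As $X$ is not a solid torus, $W$ is the other side of $\partial X$, and it is knotted. It contains $P(U)$ with non-zero winding number, for otherwise every loop in $X$ would have linking number $0$ with $P(U)$. So $P(U)$ is non-trivial, contrary to \eqref{eq:unknotted}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
\label{section:proof}

Let $A$ be the pretzel knot of type $(3,5,7)$. We need three classical facts about it.

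\begin{itemize}
\item $A$ is not invertible. Trotter \cite{Tr} proved this for all pretzel knots of type $(a,b,c)$ with $a,b,c$ distinct odd integers greater than $1$.
\item $A\neq\pm A^*$. The standard genus one Seifert surface has the definite symmetrised Seifert matrix $\pm\left(\begin{smallmatrix}8&5\\5&12\end{smallmatrix}\right)$, so $A$ has signature $\pm2$.
\item $A$ is simple. It is alternating, it is prime because it has genus one, and it is not a torus knot because it is not invertible. Every prime alternating knot other than a torus knot is hyperbolic \cite[Corollary 2]{Me}, hence simple.
\end{itemize}

Let $J$ be one of the three knots
\[
A\#A^*,\qquad A\#(-A^*),\qquad F.
\]
The first is $+$-amphicheiral, the second is $-$-amphicheiral, and the third is both. For $n\ge1$, let $C_n$ be the sum of $2n$ copies of $J$, and put $K_n=P(C_n)$. By Theorem~\ref{thm2}(1)--(3), $K_n$ is prime, has free period $2$, and is $\epsilon$-amphicheiral whenever $J$ is.

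By Schubert's inequality \cite{Sch}, the genus of a satellite of winding number one is at least that of its companion. So $K_n$ has genus at least $2n$, and each choice of $J$ gives infinitely many distinct knots. The choice $J=F$ proves assertion (2).

For assertion (1), take $J=A\#(\epsilon A^*)$. By Theorem~\ref{thm2}(4), the simple homological companions of $K_n$ are $A$ and $\epsilon A^*$. If $K_n$ were invertible, $-A$ would be one of them as well. But $-A$ is neither $A$ nor $\epsilon A^*$. Hence $K_n$ is not invertible and, being $\epsilon$-amphicheiral, it is not $(-\epsilon)$-amphicheiral. \qed

\end{document}
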